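\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cs}{c^*_{k,\ell}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}

\title{Sliding the Border --\\ A Counting Proof of Threshold Saturation\\ in Spatially Coupled Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{$\ell$-orientable} if its hyperedges can be handed to incident vertices with at most $\ell$ going to any vertex, and \emph{$\ell$-peelable} if a greedy procedure achieves this. Walzer proved that spatially coupled random $k$-uniform hypergraphs are $\ell$-peelable up to the $\ell$-orientability threshold $\cs$ of fully random hypergraphs, and that long ones are not $\ell$-orientable beyond it. His proof passes to a limiting tree and then invokes the travelling wave theory of Kudekar, Richardson and Urbanke, a limit theorem of Lelarge, and the known formula for $\cs$.

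We prove the full theorem with none of these tools. We push the left border of the hypergraph to the right in small steps. By translation invariance each step removes only few vertices from the core. Since small vertex sets span almost no cycles, each removed vertex takes about $\ell$ or more hyperedges with it. A large core would thus be too dense for orientability.

About $\cs$ we use only its definition. Beyond elementary probability, we quote only Hall's theorem and the Efron--Stein inequality.
\end{abstract}

\section{Introduction}

Suppose that each of $m$ keys may be stored in any of $k$ randomly chosen buckets out of $n$, and that a bucket has room for $\ell$ keys. Regard the buckets as vertices and the keys as hyperedges. The hypergraph is \emph{$\ell$-orientable} if all keys can be stored. It is \emph{$\ell$-peelable} if repeatedly deleting a vertex of degree at most $\ell$, along with its hyperedges, leaves nothing. In that case the order of the deletions tells us where to store the keys.

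The \emph{fully random} hypergraph $H_{n,m}$ has $m$ independent hyperedges, each made of $k$ independent uniform choices among $n$ vertices. Its orientability threshold is
\[
 \cs=\sup\{c\ge 0 \mid H_{n,\lfloor cn\rfloor}\text{ is $\ell$-orientable whp}\},
\]
where whp stands for ``with probability $1-o(1)$''. Fully random hypergraphs stop being peelable well before this density. Walzer \cite{W} showed that the gap can be closed by confining each hyperedge to a random window of consecutive vertices. This paper gives a short and self-contained proof of his theorem.

\subsection{Connection to Data Structures and Coding Theory}

Peeling is used to build retrieval data structures and perfect hash functions and to decode invertible Bloom lookup tables, see \cite{W} for an overview. The highest density at which it succeeds determines their space usage. Recent sketches for set reconciliation \cite{KPW,Xu} rely on Walzer's theorem for this reason. The windows are an instance of \emph{spatial coupling}, which in coding theory lets an iterative decoder reach the threshold of the optimal one \cite{KRU11}. This effect is called \emph{threshold saturation}.

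\subsection{The Result}

The following is the model of \cite{W}, with lengths measured in vertices.

\begin{definition}[Spatially Coupled Hypergraph]\label{def:F}
Let $c\ge0$, $z>0$ and $w=n/(z+1)$. The hypergraph $F_n=F(n,k,c,z)$ has vertices $0,\dots,n-1$ and $\lfloor czw\rfloor$ independent hyperedges of the form
\[
 (\lfloor y+u_1\rfloor,\dots,\lfloor y+u_k\rfloor),
\]
where the \emph{position} $y\in[0,zw)$ and the offsets $u_1,\dots,u_k\in[0,w)$ are uniform and independent.
\end{definition}

\begin{theorem}[Walzer {\cite[Theorem 1.2]{W}}]\label{thm:main}
Let $k\ge2$ and $\ell\ge1$ be integers with $k+\ell\ge4$.
\begin{enumerate}[(i)]
\item If $c<\cs$, then for every $z>0$ the hypergraph $F_n$ is $\ell$-peelable whp.
\item If $c>\cs$, then there is $z^*>0$ such that for every $z\ge z^*$, whp, $F_n$ is not $\ell$-orientable.
\end{enumerate}
\end{theorem}

Peelability implies orientability, so both thresholds of $F_n$ tend to $\cs$ as $z\to\infty$. Moreover, for $c<\cs$ and large $z$, the hypergraph $F(n,k,c\frac{z+1}{z},z)$ has $\lfloor cn\rfloor$ i.i.d.\ hyperedges and is $\ell$-peelable whp.

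\subsection{Comparison with Previous Proofs}

\paragraph{The original proof.}
For part (i), Walzer approximates $F_n$ locally by a random tree whose vertices carry real positions, and obtains an integral recursion for the probabilities of surviving the peeling process. A theorem of Kudekar, Richardson and Urbanke \cite{KRU15} says that the recursion converges to zero if a certain potential function is positive. A calculation then matches the density at which positivity ends with the formula for $\cs$ from \cite{FKP}, itself a substantial theorem. Part (ii) rests on local weak convergence and on Lelarge's limit theorem for partial orientations \cite{L}. We know of no other proof of (i). Klausen, Pagh and Walzer \cite{KPW} adapt this one to obtain a quantitative failure probability.

For coupled recursions there are shorter arguments than \cite{KRU15}, notably that of Yedla, Jian, Nguyen and Pfister \cite{YJNP} in a discrete setting. Adapting one of them would replace a single step. The tree limit, the recursion, the potential and the formula for $\cs$ would all remain. Our proof has none of them. It relates peeling to orientability directly, in the finite hypergraph.

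\paragraph{What we borrow.}
Comparing a one-sided configuration with a shifted copy of itself is central to the analytic proofs \cite{DJM,YJNP}, and one-sided systems already occur in \cite{KRU11}. Section~\ref{sec:slide} can be read as a combinatorial counterpart of that idea. The counting argument there is, to our knowledge, new.

Section~\ref{sec:def} is an instance of the interpolation method \cite{GT,BGT}. Hassani, Macris and Urbanke \cite{HMU} and Giurgiu, Macris and Urbanke \cite{GMU} used this method to bound a circular coupled system from both sides by uncoupled ones. We follow their plan, which becomes very short for orientability. The circular model also appears in Walzer's proof of (ii). Lemma~\ref{lem:small} is a first moment bound of a standard kind, compare \cite{Lu} and \cite[Lemma 4.2]{W}.

Finally, Xu et al.\ \cite{Xu} recently announced a proof of Walzer's conjecture that no distribution of i.i.d.\ hyperedges has a threshold above $\cs$. This overlaps with part (ii) and with the lower bound in \eqref{eq:sandwich}, and we claim no priority for that direction. We do not use their result.

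\subsection{The Technique of Sliding the Border}

Here is the idea for (i), stated informally. Peel a long coupled hypergraph until only its \emph{core} is left, in which all degrees are at least $\ell+1$. Now delete a few of the leftmost vertices by force, peel again, and repeat until nothing remains. Let $A$ be the set of vertices that leave the core in one such step. They had at least $(\ell+1)|A|$ incidences. If $A$ is small, the hyperedges form almost a forest on $A$, so these incidences belong to roughly $(\ell+1)|A|-|A|=\ell|A|$ distinct hyperedges, or more. If \emph{every} step is small, the core we started from therefore had roughly $\ell$ hyperedges per vertex, or more. Adding a few random hyperedges to a large set of this kind destroys orientability, which cannot happen below $\cs$.

In a fully random hypergraph this reasoning fails, because the core eventually collapses in one large step. Spatial coupling prevents such a collapse. Freeze the vertices at the right border, so that they are never peeled. In distribution, moving the left border $h$ places to the right is the same as moving the frozen border $h$ places to the left. The latter discards $h$ vertices and can only help the others to survive. So a step of length $h$ costs at most $h$ vertices in expectation.

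To turn this expectation into a bound that holds whp, the actual proof stops peeling after a bounded number of rounds.

\subsection{Outline}

Section~\ref{sec:ring} introduces a circular version of $F_n$ and treats small vertex sets. Section~\ref{sec:def} shows that the distance from orientability does not depend on the window length. Section~\ref{sec:slide} carries out the sliding argument. The two parts of Theorem~\ref{thm:main} follow in Sections~\ref{sec:below} and~\ref{sec:above}.

\section{Rings and Their Small Vertex Sets}\label{sec:ring}

Hyperedges are $k$-tuples and may occur repeatedly. Degrees, and the number $|e\cap A|$ of entries of a hyperedge $e$ in a vertex set $A$, are counted with multiplicity. (The end of Section~\ref{sec:above} shows that this convention is harmless.) Asymptotic notation refers to $w\to\infty$ with $k,\ell,c,z$ fixed.

The \emph{core} of a hypergraph $G$ is the largest vertex set that induces a hypergraph with all degrees at least $\ell+1$. It is empty exactly if $G$ is $\ell$-peelable. Let $E(S)$ be the collection of hyperedges inside a vertex set $S$. The \emph{excess} of $S$ and the \emph{deficiency} of $G$ are
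\[
 \ex(S)=|E(S)|-\ell|S|\qquad\text{and}\qquad D(G)=\max_S\ex(S)\ge\ex(\emptyset)=0 .
\]
Adding a hyperedge raises $D$ by $0$ or $1$, and $D$ is additive over disjoint unions. We quote two classical facts.

\begin{description}
\item[Hall's theorem.] $G$ is $\ell$-orientable if and only if $D(G)=0$.
\item[Efron--Stein inequality \cite{St}.] Let $Z$ be a bounded function of $m$ independent random variables, and let $Z_j$ be its value after the $j$-th variable is replaced by an independent copy. Then $\Var Z\le\frac12\sum_{j}\E(Z-Z_j)^2$.
\end{description}

\begin{definition}[Ring]
For an integer $N\ge w$, the \emph{ring} $R(N,w,c)$ has vertices $0,\dots,N-1$ and $\lfloor cN\rfloor$ independent hyperedges. They are drawn as in Definition~\ref{def:F}, except that $y$ is uniform in $[0,N)$ and the entries are reduced modulo $N$.
\end{definition}

The distribution of a ring is invariant under rotation, and $R(N,N,c)$ is the fully random hypergraph $H_{N,\lfloor cN\rfloor}$. Given the position $y$ of a hyperedge $e$, its entries are independent, and each lies in a given set $S$ with the same probability $p_S(y)\le|S|/w$. This is also true in $F_n$. In a ring we have in addition $\E\,p_S(y)=|S|/N$, so by Jensen's inequality
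\begin{equation}\label{eq:jensen}
 \Pr[e\subseteq S]=\E[p_S(y)^k]\ge(|S|/N)^k .
\end{equation}

The next lemma says that the hyperedges form almost a forest on every small set. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:small}
Consider $F_n$, or a ring with $N=O(w)$. For every $\varepsilon>0$ there is a constant $\delta>0$ such that, whp, all vertex sets $A$ with $|A|\le\delta w$ satisfy
\[
 X(A):=\sum_e(|e\cap A|-1)_+\le(1+\varepsilon)|A| .
\]
\end{lemma}

\begin{proof}
In both cases there are $N=O(w)$ vertices and $m=O(w)$ hyperedges. Fix $A$ of size $s$ with $1\le s\le w$, and put $p=s/w$. Each hyperedge has $\Pr[|e\cap A|=j]\le\binom kjp^j$, so
\[
 \E\,p^{-(|e\cap A|-1)_+}\le1+\sum_{j\ge2}\binom kj p\le\exp(2^kp).
\]
Apply Markov's inequality to $p^{-X(A)}$. The probability that some set of size $s$ violates the claim is then at most
\[
 (\mathrm{e}N/s)^s\,p^{(1+\varepsilon)s}\exp(2^kpm)
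 =\Big(\frac{\mathrm{e}N}{w}\exp(2^km/w)\,p^\varepsilon\Big)^s
 \le\big(C(s/w)^\varepsilon\big)^s
\]
for a constant $C$. Choose $\delta\le1$ with $C\delta^\varepsilon\le\frac12$. The bound is at most $2^{-s}$ for $s\le\delta w$, and it tends to $0$ for each fixed $s$. Its sum over $1\le s\le\delta w$ is therefore $o(1)$.
\end{proof}

\begin{corollary}\label{cor:small}
In the same setting there is a constant $\delta>0$ such that, whp, every set of positive excess has more than $\delta w$ vertices, and so does the core unless it is empty.
\end{corollary}

\begin{proof}
Such a set $A$ is non-empty and has $|E(A)|\ge\frac{\ell+1}{k}|A|$. Since $k+\ell\ge4$, we get $X(A)\ge\frac{(k-1)(\ell+1)}{k}|A|\ge\frac43|A|$. Use Lemma~\ref{lem:small} with $\varepsilon=\frac14$.
\end{proof}

\section{Analysis of the Deficiency}\label{sec:def}

All that we need to know about orientability is collected in one statement.

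\begin{proposition}\label{prop:def}
There is a function $d\colon[0,\infty)\to[0,\infty)$ with the following properties, where $w\to\infty$ and $N\ge w$ is arbitrary.
\begin{enumerate}[(i)]
\item $\E\,D(R(N,w,c))/N\to d(c)$.
\item If $c<c'$ and the vertex set $S$ is any function of $R(N,w,c)$, then
\[
 d(c')\ge\frac{\E\ex(S)}{N}+(c'-c)\Big(\frac{\E|S|}{N}\Big)^k-o(1).
\]
\item $d(c)=0$ for $c<\cs$, and $d(c)>0$ for $c>\cs$.
\end{enumerate}
\end{proposition}

The proof exchanges hyperedges one at a time. For a distribution $\mu$ of hyperedges, let $\mu[S]$ be the probability that a sample lies inside $S$.

\begin{lemma}\label{lem:exchange}
Let $G_\mu$ and $G_\nu$ have the same vertex set and $m$ independent hyperedges each, drawn from $\mu$ and $\nu$ respectively. If $\mu[S]\le\nu[S]+\eta$ for all $S$, then $\E\,D(G_\mu)\le\E\,D(G_\nu)+\eta m$.
\end{lemma}

\begin{proof}
In any hypergraph $G$ we have $\ex(S\cup S')+\ex(S\cap S')\ge\ex(S)+\ex(S')$. Hence the union $S^*$ of all sets of maximum excess has maximum excess too. Excesses are integers, so a new hyperedge raises $D(G)$ by one if it lies inside $S^*$ and leaves it unchanged otherwise.

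Now change the distribution of the $m$ hyperedges from $\nu$ to $\mu$, one after the other. In each step, condition on the hypergraph $G$ formed by the other $m-1$ hyperedges. The expected deficiency grows by $\mu[S^*]-\nu[S^*]\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
(i) Let $d_N=\E\,D(H_{N,\lfloor cN\rfloor})/N\in[0,c]$. We claim that for all integers $1\le b\le w$,
\begin{equation}\label{eq:sandwich}
 d_N\le\frac{\E\,D(R(N,w,c))}{N}\le d_b+\frac{\sqrt{cb}+1}{b}+\frac{cb}{N}+\frac{2kcb}{w}.
\end{equation}
Letting first $w=N\to\infty$ and then $b\to\infty$ gives $\limsup d_N\le\liminf d_b$. So $d(c):=\lim d_N$ exists, and \eqref{eq:sandwich} yields (i) for all $N\ge w$.

The first inequality of \eqref{eq:sandwich} follows from \eqref{eq:jensen} and Lemma~\ref{lem:exchange} with $\eta=0$.

For the second, cut the vertex set into blocks of $b$ consecutive vertices and at most one shorter block. Let $\nu$ pick a uniform vertex and then output $k$ independent uniform vertices of its block. Fix $S$, and let $\sigma(v)$ be the fraction of the block of $v$ that belongs to $S$. Let $e$ be a hyperedge of the ring, with position $y$ and first entry $v$. A block that lies wholly inside or wholly outside the arc $[y,y+w)$ contributes equally to $p_S(y)$ and to $\E[\sigma(v)\mid y]$. At most two blocks do neither, so these two numbers differ by at most $2b/w$. As $x\mapsto x^k$ is $k$-Lipschitz and convex on $[0,1]$, and $v$ is uniform,
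\[
 \Pr[e\subseteq S]=\E[p_S(y)^k]\le\E[\sigma(v)^k]+\frac{2kb}{w}=\nu[S]+\frac{2kb}{w}.
\]
By Lemma~\ref{lem:exchange} we may replace the ring by $G_\nu$, at the cost of the last term in \eqref{eq:sandwich}.

The hypergraph $G_\nu$ is a disjoint union of fully random hypergraphs on the blocks. The number of hyperedges in a full block is binomial, with variance at most $cb$ and with mean within $1$ of $\lfloor cb\rfloor$. Each of the at most $N/b$ full blocks thus has expected deficiency at most $bd_b+\sqrt{cb}+1$. The short block has at most $cb$ hyperedges in expectation. This proves \eqref{eq:sandwich}.

(ii) Obtain $R(N,w,c')$ by adding $(c'-c)N\pm1$ independent hyperedges to $R(N,w,c)$. By \eqref{eq:jensen}, each of them lies inside $S$ with probability at least $\E[(|S|/N)^k]\ge(\E|S|/N)^k$. The new deficiency is at least the new excess of $S$. Take expectations and use (i).

(iii) For $c<\cs$ we have $D(H_{N,\lfloor cN\rfloor})=0$ whp, so $d(c)=0$. For $c>\cs$ pick $c_0\in(\cs,c)$. By the definition of $\cs$ there is $\gamma>0$ such that, for infinitely many $N$, the hypergraph $R(N,N,c_0)$ has positive deficiency with probability at least $\gamma$. Let $S$ be its largest set of maximum excess. Then $\ex(S)\ge0$ always holds, and for these $N$ Corollary~\ref{cor:small} gives $\E|S|\ge(\gamma-o(1))\delta N$. By (ii), $d(c)\ge(c-c_0)(\gamma\delta)^k>0$.
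\end{proof}

\section{Analysis of Peeling with a Sliding Border}\label{sec:slide}

We now show that once a ring is cut open, its core lies in a set with nearly $\ell$ hyperedges per vertex, or more. This holds at every density $c$. What matters is that the shortfall $(\ell+2)w$ below does not grow with the length of the ring. We write $R[a,b)$ for the subhypergraph of $R$ induced by the vertices $a,\dots,b-1$.

\begin{proposition}\label{prop:slide}
Let $W=\lceil w\rceil$, let $M=O(w)$ be a positive integer, and let $R=R(N,w,c)$ with $N=M+W$. For large $w$ there is a vertex set $U$, determined by $R$, that contains the core of $R[0,M)$ and satisfies
\[
 \E\ex(U)\ge-(\ell+2)w .
\]
\end{proposition}

Two vertices of a hyperedge have cyclic distance at most $W$. Since $W$ vertices were left out, no hyperedge of $R[0,M)$ wraps around, and its entries differ by at most $W$ as integers.

For integers $0\le a\le b\le M$ consider the following process on $R[a,b)$. The vertices $v\ge b-W$ are \emph{frozen}. In each round, all unfrozen vertices of current degree at most $\ell$ are deleted at once, along with their hyperedges. Let $U^r(a,b)$ be the set of vertices left after $r$ rounds.

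\begin{lemma}\label{lem:shift}
Let $0\le a\le a'\le M$ and $r\ge0$.
\begin{enumerate}[(i)]
\item $U^r(a',M)\subseteq U^r(a,M)$.
\item $\E|U^r(a,M)|-\E|U^r(a',M)|\le a'-a$.
\item If $r=O(1)$, then $\Var|U^r(a,M)|=O(w^{3/2})$, uniformly in $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows by induction on $r$, since degrees are at least as large in a larger set.

(ii) Put $b=M-(a'-a)$. We show by induction on $r$ that
\begin{equation}\label{eq:frozen}
 U^r(a,M)\cap[a,b)\subseteq U^r(a,b).
\end{equation}
For $r=0$ the two sides are equal. Let $v\in U^{r+1}(a,M)$ with $v<b$. If $v\ge b-W$, then $v$ is frozen in the process on $R[a,b)$. Otherwise $v$ is frozen in neither process, so it has degree at least $\ell+1$ in $U^r(a,M)$. The hyperedges counted by this degree lie inside $[a,b)$ because $v+W<b$. By induction they lie inside $U^r(a,b)$. In both cases $v\in U^{r+1}(a,b)$, which proves \eqref{eq:frozen}.

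It follows that $|U^r(a,M)|\le|U^r(a,b)|+a'-a$. Rotation by $a'-a$ maps $[a,b)$ to $[a',M)$, so $|U^r(a,b)|$ has the same distribution as $|U^r(a',M)|$.

(iii) Resample one hyperedge. Let $\Delta$ be the maximum degree of the hypergraph that consists of $R$ and the new hyperedge. By induction on $r$, a vertex can enter or leave $U^r(a,M)$ only if, in this hypergraph, it is within distance $r$ of one of the $2k$ old and new entries. So $|U^r(a,M)|$ changes by at most $2k(k\Delta)^r$. Each degree is at most $k$ times a binomial variable of bounded mean, so its moments of any fixed order are bounded. Hence
\[
 \E\Delta^{2r}\le\Big(\sum_v\E\deg(v)^{4r}\Big)^{1/2}=O(w^{1/2}).
\]
There are $O(w)$ hyperedges, and the Efron--Stein inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
Fix a constant $\varepsilon>0$ with $\varepsilon N\le w/4$, and take $\delta$ from Lemma~\ref{lem:small}. Choose integers $0=a_0\le a_1\le\dots\le a_T=M$ with $a_{i+1}-a_i\le\delta w/2$, where $T$ is a constant.

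\emph{Step 1: Choosing the number of rounds.}
For $0\le i<T$ let $B_i^r=U^r(a_i,M)\setminus U^{r+1}(a_i,M)$. A process deletes each vertex at most once, so $\sum_{r\ge0}\sum_i\E|B_i^r|\le TN$. By averaging there is a deterministic $r\le(\ell+1)T/\varepsilon$ with
\begin{equation}\label{eq:quiet}
 (\ell+1)\sum_i\E|B_i^r|\le\varepsilon N .
\end{equation}
This $r$ may depend on $w$, but it is bounded. Put $U_i=U^r(a_i,M)$ and $U=U_0$. The set $U$ contains the core of $R[0,M)$, whose vertices are never deleted.

\emph{Step 2: All steps are small.}
By Lemma~\ref{lem:shift}(i) we have $U=U_0\supseteq\dots\supseteq U_T=\emptyset$, so the sets $A_i=U_i\setminus U_{i+1}$ partition $U$. By parts (ii) and (iii), $|A_i|=|U_i|-|U_{i+1}|$ has mean at most $\delta w/2$ and standard deviation $o(w)$. By Chebyshev's inequality, whp all $T$ sets have size at most $\delta w$. Lemma~\ref{lem:small} covers all such sets simultaneously, so whp
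\begin{equation}\label{eq:forest}
 X(A_i)\le(1+\varepsilon)|A_i|\qquad\text{for all }i .
\end{equation}

\emph{Step 3: Counting hyperedges.}
Assume \eqref{eq:forest}. Let $E_i=E(U_i)\setminus E(U_{i+1})$. These are the hyperedges inside $U_i$ that meet $A_i$. Let $P$ be the set of the at most $W$ frozen vertices of $[0,M)$. A vertex of $A_i$ outside $P\cup B_i^r$ survives round $r+1$ on $R[a_i,M)$ without being frozen, so it has degree at least $\ell+1$ in $U_i$. Counting incidences,
\[
 (\ell+1)\big(|A_i|-|A_i\cap P|-|B_i^r|\big)
 \le\sum_{e\in E_i}|e\cap A_i|
 \le|E_i|+X(A_i)\le|E_i|+(1+\varepsilon)|A_i| .
\]
The $E_i$ partition $E(U)$, so summing over $i$ gives
\[
 \ex(U)\ge-\varepsilon N-(\ell+1)W-(\ell+1)\sum_i|B_i^r| .
\]
If \eqref{eq:forest} fails, we still have $\ex(U)\ge-\ell N$. With \eqref{eq:quiet} we obtain, for large $w$,
\[
 \E\ex(U)\ge-2\varepsilon N-(\ell+1)W-o(N)\ge-(\ell+2)w.\qedhere
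\]
\end{proof}

\section{Peelability of $F_n$ below $\cs$}\label{sec:below}

We place many copies of $F_n$ in one long ring, so that the shortfall in Proposition~\ref{prop:slide} becomes negligible.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $z>0$ and $c<c_1<c_2<\cs$, and let $\kappa_n n$ be the expected size of the core of $F_n$. For a fixed integer $L\ge1$ put $w=n/(z+1)$, $M=Ln$ and $N=M+\lceil w\rceil\le2Ln$. Let $R=R(N,w,c_1)$, and let $U$ be the set from Proposition~\ref{prop:slide}.

For $0\le j<L$, the number of hyperedges of $R$ with position in $[jn,jn+zw)$ is binomial with mean $(c_1-o(1))zw$. So whp it is at least $\lfloor czw\rfloor$. Conditioned on this event, the first $\lfloor czw\rfloor$ of these hyperedges are distributed like $F_n$, translated to the vertices $[jn,(j+1)n)$. The cores of these disjoint copies lie in the core of $R[0,M)$ and hence in $U$. Therefore $\E|U|/N\ge\kappa_n/2-o(1)$. We also have $\E\ex(U)/N\ge-(\ell+2)w/N\ge-(\ell+2)/L$. Parts (ii) and (iii) of Proposition~\ref{prop:def} now give
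\[
 0=d(c_2)\ge-\frac{\ell+2}{L}+(c_2-c_1)\Big(\frac{\kappa_n}{2}\Big)^k-o(1).
\]
Since $L$ is arbitrary and $\kappa_n$ does not depend on it, $\kappa_n\to0$. Take $\delta$ from Corollary~\ref{cor:small}, applied to $F_n$. By Markov's inequality the core of $F_n$ has at most $\delta w$ vertices whp. By the corollary it is empty whp.
\end{proof}

\section{Non-Orientability of $F_n$ above $\cs$}\label{sec:above}

This part needs only Section~\ref{sec:def}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $c>\cs$. Then $d(c)>0$, and we set $z^*=2c/d(c)$. Let $z\ge z^*$ and $w=n/(z+1)$. Write $\mu$ and $\nu$ for the hyperedge distributions of $R(n,w,c)$ and $F_n$. Conditioning $\mu$ on the event $y<zw$, which has probability $1-\frac1{z+1}$, yields $\nu$. Hence $\mu[S]\le\nu[S]+\frac1{z+1}$ for all $S$.

By Lemma~\ref{lem:exchange}, drawing the $\lfloor cn\rfloor$ hyperedges of the ring from $\nu$ instead lowers the expected deficiency by at most $cw$. Discarding at most $cw+1$ of them then leaves $F_n$. By Proposition~\ref{prop:def}(i),
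\[
 \E\,D(F_n)\ge\Big(d(c)-\frac{2c}{z+1}-o(1)\Big)n=\Omega(n).
\]
Resampling a hyperedge changes $D$ by at most one, so $\Var D(F_n)=O(n)$ by the Efron--Stein inequality. Thus, whp, $D(F_n)=\Omega(n)$ and $F_n$ is not $\ell$-orientable.
\end{proof}

\paragraph{On repetitions.}
Theorem~\ref{thm:main} remains true if hyperedges are read as sets and equal ones are merged. Degrees can only drop, which preserves (i). Two given hyperedges are equal as sets with probability at most $(k/w)^k$, so merging lowers the deficiency by $O(1)$ in expectation. This preserves (ii), where the deficiency is linear whp. The value of $\cs$ is unaffected for the same reason: above it, $H_{n,\lfloor cn\rfloor}$ has linear deficiency whp, by Proposition~\ref{prop:def} and the same variance bound.

\section{Conclusion}

We have shown that the peeling threshold of long spatially coupled hypergraphs tends to $\cs$ without computing either threshold. The two agree because a core that can be taken apart in small steps has about $\ell$ or more hyperedges per vertex, and $\ell$ is also the density in Hall's condition.

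The argument needs invariance under shifts that are much shorter than a window. The earlier construction of Dietzfelbinger and Walzer \cite{DW} can only be shifted by whole segments, so it is not covered. This is consistent with the slightly lower thresholds reported for it in \cite{W}.

The analytic approach gives information beyond Theorem~\ref{thm:main} that ours does not, such as the shape of the peeling wave. It would be interesting to know whether a quantitative version of our count gives good bounds on the number of peeling rounds, or on the best choice of $z$ for a given $n$.

\begin{thebibliography}{99}\small

\bibitem{BGT} M.~Bayati, D.~Gamarnik and P.~Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \emph{Ann.\ Probab.}\ 41, 2013. arXiv:0912.2444.

\bibitem{DW} M.~Dietzfelbinger and S.~Walzer. Dense peelable random uniform hypergraphs. In \emph{Proc.\ ESA}, 2019. arXiv:1907.04749.

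\bibitem{DJM} D.~L.~Donoho, A.~Javanmard and A.~Montanari. Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing. \emph{IEEE Trans.\ Inf.\ Theory} 59, 2013.

\bibitem{FKP} N.~Fountoulakis, M.~Khosla and K.~Panagiotou. The multiple-orientability thresholds for random hypergraphs. In \emph{Proc.\ SODA}, 2011. arXiv:1309.6772.

\bibitem{GMU} A.~Giurgiu, N.~Macris and R.~Urbanke. Spatial coupling as a proof technique and three applications. arXiv:1301.5676.

\bibitem{GT} F.~Guerra and F.~L.~Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Comm.\ Math.\ Phys.}\ 230, 2002.

\bibitem{HMU} S.~H.~Hassani, N.~Macris and R.~Urbanke. Threshold saturation in spatially coupled constraint satisfaction problems. \emph{J.\ Stat.\ Phys.}\ 150, 2013. arXiv:1112.6320.

\bibitem{KPW} J.~Klausen, R.~Pagh and S.~Walzer. Stuffed IBLTs: Optimal linear multiset sketches. arXiv:2609.17487, 2026.

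\bibitem{KRU11} S.~Kudekar, T.~Richardson and R.~Urbanke. Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans.\ Inf.\ Theory} 57, 2011.

\bibitem{KRU15} S.~Kudekar, T.~Richardson and R.~Urbanke. Wave-like solutions of general one-dimensional spatially coupled systems. \emph{IEEE Trans.\ Inf.\ Theory} 61, 2015. arXiv:1208.5273.

\bibitem{L} M.~Lelarge. A new approach to the orientation of random hypergraphs. In \emph{Proc.\ SODA}, 2012. arXiv:1201.5335.

\bibitem{Lu} T.~\L uczak. Size and connectivity of the $k$-core of a random graph. \emph{Discrete Math.}\ 91, 1991.

\bibitem{St} J.~M.~Steele. An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann.\ Statist.}\ 14, 1986.

\bibitem{W} S.~Walzer. Peeling close to the orientability threshold -- spatial coupling in hashing-based data structures. In \emph{Proc.\ SODA}, pages 2194--2211, 2021. arXiv:2001.10500.

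\bibitem{Xu} R.~Xu, K.~Zhou, J.~Xu, J.~Guo, B.~Xian, K.~Yang, Y.~Cui and T.~Yang. Toward optimal time-space tradeoffs for set reconciliation. arXiv:2609.14442, 2026.

\bibitem{YJNP} A.~Yedla, Y.-Y.~Jian, P.~S.~Nguyen and H.~D.~Pfister. A simple proof of Maxwell saturation for coupled scalar recursions. \emph{IEEE Trans.\ Inf.\ Theory} 60, 2014. arXiv:1309.7910.

\end{thebibliography}
\end{document}
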